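\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\sy}{sys}
\DeclareMathOperator{\sr}{SR}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cat}{CAT}

\title{Large systoles on translation surfaces, one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Buser, Makover and Muetzel on translation surfaces with large systoles. Starting from a flat torus, we repeatedly cut along two distant slits and glue them crosswise. In every large genus $g$ this produces a square-tiled surface with systolic ratio at least $\log^2(g)/(1600g)$. This is the optimal order, which Dozier first reached using arithmetic hyperbolic surfaces.\\
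\\
Keywords: translation surfaces, square-tiled surfaces, systoles, slit construction.\\
Mathematics Subject Classification (2020): 30F10, 32G15 and 53C22.
\end{abstract}

\section{Introduction}

A \textit{translation surface} $S$ is a closed connected surface glued from finitely many Euclidean polygons, the sides being paired by translations. The total angle at each point is a multiple of $2\pi$, and the points where it exceeds $2\pi$ are the \textit{cone points}. We write $\sy(S)$ for the least length of a simple closed geodesic on $S$. The \textit{systolic ratio} of $S$ and its supremum in genus $g$ are
\[
\sr(S)=\frac{\sy(S)^2}{\area(S)} \text{ \ \ and \ \ } \sr^{tr}(g)=\sup\{\sr(S)\mid S \text{ has genus } g\}.
\]

By Gromov's systolic inequality, $\sr^{tr}(g)$ is at most of order $\log^2(g)/g$ (see \cite{gr}, \cite{ks1}). Columbus, Herrlich, Muetzel and Weitze-Schmith\"usen conjectured in \cite{chmw} that this order is attained. The first lower bound of order larger than $1/g$ is due to Buser, Makover and Muetzel.

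\begin{thm}[{\cite[Theorem 1.2]{bmm}}]\label{thm:bmm}
For infinitely many $g$ there is a translation surface $S_g$ of genus $g$ with
\[
\frac{\log(g)}{g\cdot\log(\log(g))}\leq \sr(S_g)\leq \sr^{tr}(g).
\]
\end{thm}

Their surfaces consist of slit tori, assembled along the regular graphs of large girth of Erd\H{o}s and Sachs \cite{es}. Dozier \cite{do} recently proved the conjecture. He takes the congruence covers of an arithmetic hyperbolic surface, whose systoles grow logarithmically by Brooks \cite{br} (see also \cite{bs}), and transfers them to the flat setting by a bi-Lipschitz map. He then reaches the remaining genera by adding handles along slits, with the help of a bound on gaps between primes.

Both proofs thus import a family of graphs or surfaces that is already known to have no short cycles. In Section 2 we need only a flat torus to obtain the following.

\begin{thm}[Large systoles in every large genus]\label{thm:main}
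For every $g\geq 2^{18}$ there is a translation surface $S_g$ of genus $g$, all of whose cone points have angle $4\pi$, such that
\[
\frac{\log^2(g)}{1600\, g}\leq \sr(S_g)\leq \sr^{tr}(g).
\]
\end{thm}

This contains Theorem \ref{thm:bmm}, whose inequality follows for all $g$ with $\log(g)\cdot\log(\log(g))\geq 1600$. The constants have not been optimized. The proof consists of one cut-and-paste lemma and one count, and it quotes only textbook facts about flat surfaces.

The ingredients have the following origins. Gluing slits crosswise is a standard operation (see \cite{wr}). Akrout and Muetzel \cite{am} showed that joining two surfaces along slits of half the systole length preserves the systole. Our estimate for an arc that returns to a slit is of the kind used there and in \cite[Section 2.1]{bmm}. Katz and Sabourau \cite{ks2} raise the genus by attaching well separated handles, and \cite{do} adapts this to slits. Finding distant points by counting paths is the idea of \cite{es}, which was brought to hyperbolic surfaces in \cite{pw} and \cite{lp}.

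What is new here is that each pair of slits is chosen on the surface built so far, and may run along earlier cuts and through earlier cone points. In \cite{ks2} and \cite{do} the handles are attached within large disjoint disks of the initial surface, which leaves room for only $o(g)$ of them. Without this restriction we can add all $g-1$ handles to a torus of area at most $10g$.

\section{Square-tiled surfaces with large systoles}

A translation surface is \textit{square-tiled} if it is glued from unit squares, right sides to left sides and top sides to bottom sides. The corners and sides of the squares give its \textit{vertices} and \textit{edges}. We show that regluing two distant slits adds a handle at no cost in area and creates no short geodesic, and then that two such slits exist as long as the genus is small compared to the area. The outcome is:

\begin{thm}\label{thm:tiled}
Let $L\geq 1$ and $g\geq 8^{6L}$ be integers. There is a square-tiled surface $S_g$ of genus $g$, with at most $10g$ squares and all cone points of angle $4\pi$, such that $\sy(S_g)\geq 2L$.
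\end{thm}

Theorem \ref{thm:main} is deduced from this at the end of the section.

\subsection{Construction of a handle}

The geodesics of a translation surface $S$ are the piecewise straight paths that leave an angle of at least $\pi$ on both sides at every inner point. We recall two facts. First, a shortest non-contractible loop is a simple closed geodesic. Second, since $S$ is locally $\cat(0)$, distinct geodesic arcs are never homotopic with fixed endpoints (the Cartan--Hadamard theorem, see \cite[Chapter II.4]{bh}). Hence any two distinct geodesic arcs $c$ and $d$ with the same endpoints satisfy
\begin{equation}\label{eq:bigon}
\ell(c)+\ell(d)\geq \sy(S).
\end{equation}
Here $d$ may be a point. In particular, a geodesic arc shorter than $\sy(S)$ is embedded.

Fix $L$. We call a square-tiled surface $S$ \textit{admissible} if $\sy(S)\geq 2L$ and every vertex has angle $2\pi$ or $4\pi$. Each square of such a surface determines a \textit{slit}: the path that runs from left to right along the bottom sides of this square and of the next $L-1$ squares to its right. At an inner vertex of a slit the angle above is $\pi$ and the angle below is $\pi$ or $3\pi$. A slit is therefore a geodesic arc of length $L$, and so it is embedded. We call it \textit{good} if neither of its endpoints is a cone point.

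\begin{lem}\label{lem:handle}
If an admissible surface $S$ of genus $k$ has two good slits $\sigma_1$ and $\sigma_2$ at distance at least $2L$, then there is an admissible surface $S'$ of genus $k+1$ with the same number of squares.
\end{lem}

\begin{proof}
Cut $S$ along $\sigma_1$ and $\sigma_2$, and glue the upper side of each slit by translation to the lower side of the other. The result $S'$ is tiled by the same squares. The cuts leave $S$ connected and create two boundary circles, which are then glued to each other. So $S'$ has genus $k+1$, and the two circles become a simple closed curve $\lambda$ of length $2L$.

The two initial points of the slits merge into a vertex of angle $4\pi$, and so do the two terminal points. At an inner vertex of a slit, the sector below the slit merely exchanges one half disk above it for another. Thus all vertices of $S'$ have angle $2\pi$ or $4\pi$.

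It remains to bound the systole. Suppose that $\gamma$ is a simple closed geodesic on $S'$ with $\ell(\gamma)<2L$. It is too short to be contained in $\lambda$. It meets $\lambda$, for otherwise it would be a simple closed geodesic on $S$. Let $c$ be any component of $\gamma\setminus\lambda$. Viewed on $S$ and completed by its endpoints, $c$ is a geodesic arc that begins and ends on $\sigma_1\cup\sigma_2$. As $\ell(c)<2L$, both endpoints lie on the same slit $\sigma_i$. If $d$ is the subarc of $\sigma_i$ between them, then \eqref{eq:bigon} gives
\[
\ell(c)+\ell(d)\geq 2L, \text{ \ \ and hence \ \ } \ell(c)\geq L.
\]
So $\gamma\setminus\lambda$ has only one component $c$, and the rest of $\gamma$ is a path in $\lambda$. Folding the two halves of $\lambda$ back onto $\sigma_i$ turns this path into a path of the same length in $\sigma_i$ that joins the endpoints of $d$. Therefore $\ell(\gamma)\geq\ell(c)+\ell(d)\geq 2L$, a contradiction.
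\end{proof}

\subsection{Counting estimates}

We now find the slits required by Lemma \ref{lem:handle}.

\begin{lem}\label{lem:count}
An admissible surface of genus $k$ with at least $8k+8^{6L}$ squares has two good slits at distance at least $2L$.
\end{lem}

\begin{proof}
By the Gauss--Bonnet formula there are $2k-2$ cone points. Each is the lower left corner of two squares and the lower right corner of two squares, so two slits begin there and two slits end there. Hence at most $8k-8$ slits fail to be good, and more than $8^{6L}$ are good. The good slits have distinct initial points, because only one slit begins at a vertex of angle $2\pi$.

Fix a good slit $\sigma_1$, with initial point $p$. If a slit comes closer than $2L$ to $\sigma_1$, then its initial point $q$ is at distance less than $4L$ from $p$. A shortest path from $p$ to $q$ consists of straight segments between consecutive vertices. Such a segment, of width $a$ and height $b$, can be replaced by a staircase of $a+b\leq\sqrt{2}\sqrt{a^2+b^2}$ edges along the squares that it crosses. Thus an edge path with fewer than $4\sqrt2\,L<6L$ edges leads from $p$ to $q$. At most $8$ edges leave any vertex, so the number of possible $q$ is at most
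\[
1+8+\dots+8^{6L-1}<8^{6L}.
\]
Some good slit $\sigma_2$ is therefore at distance at least $2L$ from $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tiled}]
Let $n=\lceil 3\sqrt g\,\rceil$. Since $g\geq 8^{6L}$, we have $9g\leq n^2\leq 10g$ and $n\geq 2L$. The $n\times n$ square torus is thus an admissible surface of genus $1$ with $n^2$ squares. For every $k<g$ we have $n^2\geq 8k+8^{6L}$, so Lemmas \ref{lem:count} and \ref{lem:handle} take us from genus $k$ to genus $k+1$. After $g-1$ steps we arrive at $S_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $g\geq 2^{18}=8^6$, apply Theorem \ref{thm:tiled} with the largest integer $L\geq 1$ such that $8^{6L}\leq g$. As $6\log(8)<12.5$, we have $2L\geq L+1>\log(g)/12.5$, and so
\[
\sr^{tr}(g)\geq\sr(S_g)\geq\frac{(2L)^2}{10g}\geq\frac{\log^2(g)}{1600\,g}. \qedhere
\]
\end{proof}

\end{document}
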